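\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}{\par\noindent{\bf Proof: }}{\hfill$\Box$\par\medskip}

\newcommand{\inv}{^{-1}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\n}{\underline{n}}
\newcommand{\La}{\Lambda}
\newcommand{\Labar}{\overline{\Lambda}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{The lattice compactification of the Bruhat-Tits building of PGL
by linear inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
{\small
We show by Gaussian elimination that Werner's compactification of the building of
$PGL(V)$ is glued from simplices along linear inequalities. This gives a short
elementary proof that it is compact and contractible, and that it is the union of the
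buildings of $PGL(W)$ for the non-zero subspaces $W$ of $V$.}

\vspace*{0.5cm}
\centerline{{\bf MSC} (2020): 20E42, 20G25}

\section{Introduction}

Let $V$ be a vector space of finite dimension $n$ over a non-archimedean local field $K$,
and let $X$ be the Bruhat-Tits building of $G=PGL(V)$. Taking up an idea of Mustafin,
Werner \cite{we1} glued compactified apartments to a space $\Xbar$ and proved the
following theorem. The space $\Xbar$ is compact and contractible, it contains $X$ as an
open dense subset, the action of $G$ extends to it, and it is the disjoint union of the
buildings of the groups $PGL(W)$ for $0\neq W\subseteq V$. Its vertices are the homothety
classes of lattices of any positive rank. In this paper we give a short proof of all
these statements, starting from the original definition of $\Xbar$.

The difficulty lies in the gluing relation. It involves groups $P_x$ which are given by
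generators, and one has to know how they vary with $x$. In \cite{we1} this is done by
extending a good part of Bruhat-Tits theory to the boundary. Later Werner \cite{we2}
proved that the $G$-action is continuous, and identified $\Xbar$, up to duality, with a
space of seminorm classes. Compactness of the latter space can be proved directly, see
\cite{rtw3}, 2.3. However, the identification in \cite{we2} uses the structure of the
groups $P_x$ found in \cite{we1}, and contractibility is quoted from there.
Generalizations to other groups are constructed in \cite{we3} by gluing, and in
\cite{rtw1} and \cite{rtw2} with Berkovich spaces.

Our proof runs as follows. The compactified apartment is a simplex, so its points have
non-negative homogeneous coordinates. We show that a matrix $g$ moves the point $y$ to the
point $x$ iff, after rescaling $x$,
\[ |g_{ij}|\,y_j\leq x_i \quad\mbox{and}\quad |(g\inv)_{ij}|\,x_j\leq y_i
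\quad\mbox{for all } i,j.\]
This takes one Gaussian elimination, which treats interior and boundary points alike.
The inequalities are closed conditions, so $\Xbar$ is Hausdorff. They are linear in
$(x,y)$, so the straight-line contraction of the apartment descends to $\Xbar$. On a face
of the simplex they become the same inequalities for a subspace, which identifies the
boundary. We need no seminorms, no product decompositions of the groups $P_x$ and no
fixers of subsets of the apartment. The only fact quoted from Bruhat-Tits theory is the
existence of the metric defining the topology of $X$. The continuity of the $G$-action
(\cite{we2}, Theorem 4.2) and the mixed Bruhat decomposition for two arbitrary points
(a case of \cite{rtw1}, Proposition 4.20) come out along the way.

Several of the ingredients have predecessors. Our coordinates on the apartment are those
of \cite{we2}, section 3, and the inequalities say that $g$ transports one diagonal
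seminorm on the dual of $V$ to another. Descriptions of stabilizers by the size of matrix
entries go back to \cite{brti}, 10.2. The formula in Lemma \ref{rules} ii) below is the
tropical matrix action by which Werner \cite{we4} describes stabilizers. For interior
points our elimination is a matrix form of the classical argument which diagonalizes two
norms simultaneously (\cite{goi}, Proposition 1.3, see also \cite{pa}), and the step from
a Bruhat decomposition to a stabilizer occurs in the proof of \cite{we2}, Theorem 5.1.
What we add is a choice of pivots which works on the boundary as well, and the use of the
resulting linear description of the gluing relation in place of the structure theory.

\section{The building of $PGL$}

Let $R$ be the valuation ring of $K$, let $v$ be the normalized valuation, and put
$|c|=q^{-v(c)}$, where $q$ is the order of the residue field. Compact spaces are Hausdorff
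by definition. We fix a basis $v_1,\ldots,v_n$ of $V$, so that $G=GL_n(K)/K^\times$, and
we use the same letter for a matrix and its class in $G$. Let $N\subseteq G$ be the image
of the monomial matrices. For $i\neq j$ we write $e_{ij}(c)$ for the elementary matrix
with entry $c$ in position $(i,j)$.

The apartment $\La$ is the real vector space generated by $\eta_1,\ldots,\eta_n$ with the
single relation $\sum\eta_i=0$. The roots are the linear forms
$a_{ij}(\sum\xi_l\eta_l)=\xi_i-\xi_j$. A monomial matrix $m$ with $mv_j=t_jv_{w(j)}$ acts
on $\La$ by
\begin{equation}\label{act}
 m\Big(\sum_j\xi_j\eta_j\Big)=\sum_j\big(\xi_j-v(t_j)\big)\eta_{w(j)}.
\end{equation}
For $x\in\La$ let $U_x\subseteq G$ be generated by all $e_{ij}(c)$ with
$v(c)\geq-a_{ij}(x)$, let $N_x$ be the stabilizer of $x$ in $N$, and put $P_x=U_xN_x$. The
building $X=X(PGL(V))$ is the quotient of $G\times\La$ by the relation
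\begin{equation}\label{rel}
 (g,x)\sim(h,y)\quad\mbox{iff}\quad mx=y \mbox{ and } g\inv hm\in P_x
 \mbox{ for some } m\in N.
\end{equation}
The group $G$ acts through the first factor. The topology of $X$ is given by a
$G$-invariant metric $d$ whose restriction to $\La$ is Euclidean (\cite{brti}, 7.4.20).

Finally, let $U_0^\wedge$ be the product of $U_0$ with the image of the diagonal matrices
over $R^\times$. Since $SL_n(R)$ is generated by elementary matrices, $U_0^\wedge$ is the
image of $GL_n(R)$ in $G$. In particular it is compact.

\section{The compactified apartment}

We first recall the definitions of \cite{we1}. For a non-empty subset $I$ of
$\n=\{1,\ldots,n\}$ let $r_I:\La\to\La_I$ be the quotient of $\La$ by the span of the
$\eta_j$ with $j\notin I$. Then $\Labar$ is the disjoint union of all $\La_I$, including
$\La_{\n}=\La$. A base of its topology consists of the sets
\[ C_U^I=\bigcup_{I\subseteq J\subseteq\n}
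 r_J\Big(U+\sum_{j\notin I}\R_{\geq0}(-\eta_j)\Big),\]
where $U\subseteq\La$ is open and bounded and $\emptyset\neq I\subseteq\n$. The action
(\ref{act}) extends to $\Labar$ by $m\,r_I(z)=r_{w(I)}(mz)$. For $x\in\Labar$ put
\[ f_x(a_{ij})=\inf\big\{t\in\R: x\in\overline{\{z\in\La: a_{ij}(z)\geq-t\}}\big\}
 \in\R\cup\{\pm\infty\}.\]
The group $U_x$ is generated by all $e_{ij}(c)$ with $v(c)\geq f_x(a_{ij})$, and
$P_x=U_xN_x$ as before. For $x\in\La$ this agrees with section 2.

All this becomes simpler in multiplicative coordinates. Put
$Q=\R_{\geq0}^n\setminus\{0\}$, so that $Q/\R_{>0}$ is a closed simplex. We define a
bijection $\Labar\to Q/\R_{>0}$ by sending $r_I(\sum\xi_i\eta_i)$ to the class $[x]$ of
the vector with
\[ x_i=q^{\xi_i}\ \mbox{ for } i\in I,\qquad x_i=0\ \mbox{ for } i\notin I.\]
Thus $\La_I$ corresponds to the vectors whose support $I(x)=\{i:x_i>0\}$ equals $I$, and
$0\in\La$ corresponds to $\one=(1,\ldots,1)$. By (\ref{act}), a monomial matrix acts as
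$m[x]=[\,|m|x\,]$, where $|m|$ is the real matrix with entries $|m_{ij}|$. We omit the
brackets around $x$ in subscripts and in pairs $(g,x)$.

\begin{lem}\label{simplex}
i) The bijection $\Labar\to Q/\R_{>0}$ is a homeomorphism. Hence $\Labar$ is compact, and
$\La$ is open and dense in it.

ii) For $x\in Q$ and $c\in K$ we have $v(c)\geq f_x(a_{ij})$ iff $|c|\,x_j\leq x_i$.
\end{lem}

\begin{pf}
i) Fix $I$ and $i_0\in I$. Normalizing $x_{i_0}=1$ identifies the open subset
$\{x_{i_0}>0\}$ of the simplex with $\R_{\geq0}^{n-1}$, and $\La$ with $\R_{>0}^{n-1}$. If
$U$ is a box $\prod_{j\neq i_0}\,]b_j,c_j[$ with $0<b_j<c_j<\infty$, then
\[ C_U^I=\prod_{j\in I\setminus\{i_0\}}]b_j,c_j[\ \times\ \prod_{j\notin I}\,[0,c_j[.\]
These sets are open in the simplex, and they contain a neighbourhood base of each point
with support $I$. An arbitrary $C_U^I$ is a union of such sets, since $U$ is a union of
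boxes.

ii) The set $\{z\in\La:a_{ij}(z)\geq-t\}$ corresponds to the strictly positive vectors in
the closed cone $\{x\in Q:q^{-t}x_j\leq x_i\}$. They are dense in this cone, as one sees by
adding small multiples of one of them. So $f_x(a_{ij})$ is the infimum of
$\{t:q^{-t}x_j\leq x_i\}$. This set is empty, all of $\R$ or of the form $[t_0,\infty[$,
which gives the claim for $c\neq0$. For $c=0$ both conditions hold.
\end{pf}

For $x\in Q$ let $E_x\subseteq GL_n(K)$ be the group generated by all $e_{ij}(c)$ with
$|c|\,x_j\leq x_i$. It depends only on $[x]$, and by the lemma its image in $G$ is $U_x$.
For $m$ as in (\ref{act}) we have $m\,e_{ij}(c)\,m\inv=e_{w(i)w(j)}(ct_i/t_j)$, and
therefore
\begin{equation}\label{conj}
 mE_xm\inv=E_{|m|x}.
\end{equation}

\section{The compactified building}

Formula (\ref{rel}) defines a relation $\sim$ on $G\times\Labar$. We will see in a moment
that it is an equivalence relation. Werner's compactification is the space
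\[ \Xbar=(U_0^\wedge\times\Labar)/\sim \]
with the quotient topology.

For $g\in GL_n(K)$ and $x,y\in Q$ we write $g:y\to x$ if
\begin{equation}\label{ineq}
 |g_{ij}|\,y_j\leq x_i\quad\mbox{and}\quad|(g\inv)_{ij}|\,x_j\leq y_i
 \qquad\mbox{for all } i,j.
\end{equation}
For fixed $g$ this is a system of homogeneous linear inequalities in $(x,y)$.

\begin{lem}\label{rules}
i) If $g:y\to x$ and $h:z\to y$, then $g\inv:x\to y$ and $gh:z\to x$.

ii) If $g:y\to x$, then $x_i=\max_j|g_{ij}|\,y_j$ for all $i$.

iii) Every $u\in E_x$ satisfies $u:x\to x$. A monomial matrix $m$ satisfies $m:y\to x$ iff
$x=|m|y$.
\end{lem}

\begin{pf}
i) The first claim is clear. Besides,
$|(gh)_{ik}|z_k\leq\max_j|g_{ij}||h_{jk}|z_k\leq\max_j|g_{ij}|y_j\leq x_i$, and likewise
for $h\inv g\inv$.

ii) As $\sum_jg_{ij}(g\inv)_{ji}=1$, there is some $j$ with
$|g_{ij}||(g\inv)_{ji}|\geq1$. Then
$x_i\leq|g_{ij}||(g\inv)_{ji}|x_i\leq|g_{ij}|y_j$. The opposite inequality is part of
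(\ref{ineq}).

iii) The first claim is clear for the generators of $E_x$, so it follows from i). One
reads off $m:y\to|m|y$ from (\ref{ineq}), and the converse follows from ii).
\end{pf}

The next result is the mixed Bruhat decomposition. Both points may lie on the boundary.

\begin{thm}\label{bruhat}
Let $x,y\in Q$. Every $g\in GL_n(K)$ can be written as $g=umu'$ with $u\in E_x$,
$u'\in E_y$ and $m$ monomial. In particular, $G=U_xNU_y$.
\end{thm}

\begin{pf}
For any $x,y\in\R_{\geq0}^n$ there is an entry $g_{ij}\neq0$ such that
\begin{equation}\label{pivot}
 |g_{kj}|\,x_i\leq|g_{ij}|\,x_k\quad\mbox{and}\quad|g_{il}|\,y_l\leq|g_{ij}|\,y_j
 \qquad\mbox{for all } k,l.
\end{equation}
Indeed, if $x$ and $y$ are strictly positive, choose $(i,j)$ so that $|g_{ij}|y_j/x_i$ is
maximal. In general, do this for $x+\varepsilon\one$ and $y+\varepsilon\one$. One of the
finitely many pairs $(i,j)$ is chosen for arbitrarily small $\varepsilon>0$, and it
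satisfies (\ref{pivot}) in the limit.

By (\ref{pivot}), the matrices $e_{ki}(-g_{kj}/g_{ij})$ for $k\neq i$ lie in $E_x$, and
the matrices $e_{jl}(-g_{il}/g_{ij})$ for $l\neq j$ lie in $E_y$. Multiply $g$ by the
former from the left and by the latter from the right. Then $g_{ij}$ is the only non-zero
entry left in its row and in its column. Now repeat this step for the invertible submatrix
formed by the other rows and columns, with the corresponding coordinates of $x$ and $y$.
This does not affect row $i$ and column $j$, so we end with a monomial matrix.
\end{pf}

Now we can make the gluing relation explicit.

\begin{thm}\label{glue}
Let $g,h\in GL_n(K)$ and $x,y\in Q$, and put $\gamma=g\inv h$. Then $(g,x)\sim(h,y)$ iff
$\gamma:y\to\lambda x$ for some $\lambda>0$. In this case
\begin{equation}\label{scale}
 \lambda=\max_{i,j}|\gamma_{ij}|\,y_j\ \big/\ \max_ix_i.
\end{equation}
\end{thm}

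\begin{pf}
Since $P_x=U_xN_x$ and scalar matrices are monomial, (\ref{rel}) says that $\gamma\in E_xm$
for a monomial matrix $m$ with $m[y]=[x]$, i.e.\ with $|m|y=\lambda x$ for some
$\lambda>0$. By \ref{rules} this implies $\gamma:y\to\lambda x$.

Conversely, assume $\gamma:y\to\lambda x$, and write $\gamma=umu'$ as in \ref{bruhat}. By
\ref{rules}, the matrix $m=u\inv\gamma\,(u')\inv$ satisfies $m:y\to\lambda x$, so that
$|m|y=\lambda x$. Hence $\gamma=u(mu'm\inv)m$ lies in $E_xm$ by (\ref{conj}). Formula
(\ref{scale}) follows from \ref{rules} ii).
\end{pf}

By \ref{glue} and \ref{rules} i), $\sim$ is an equivalence relation on $G\times\Labar$. We
write $[g,x]$ for the class of $(g,x)$. Every class meets $U_0^\wedge\times\Labar$: write
$g=umu'$ with $u\in E_{\one}\subseteq GL_n(R)$ and $u'\in E_x$, then $[g,x]=[u,|m|x]$.
Hence, as a set,
\[ \Xbar=(G\times\Labar)/\sim. \]
So $\Xbar$ contains $X$, and $g[h,x]=[gh,x]$ extends the $G$-action on $X$. By
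(\ref{rel}), the stabilizer of $[1,x]$ is $P_x$. Therefore $g[h,x]=[u,|m|x]$ whenever
$gh\in umP_x$ with $u\in U_0^\wedge$ and $m\in N$, which is how the action is defined in
\cite{we1}.

\section{Properties of $\Xbar$}

Put $Y=U_0^\wedge\times\Labar$. This is a compact space, and we denote the quotient map by
$p:Y\to\Xbar$.

\begin{thm}\label{compact}
The relation $\sim$ is closed in $(G\times\Labar)^2$, and $\Xbar$ is compact.
\end{thm}

\begin{pf}
The right hand side of (\ref{scale}) is a positive continuous function on
$(GL_n(K)\times Q)^2$. By \ref{glue}, the preimage of $\sim$ in this space is therefore
defined by weak inequalities between continuous functions, so it is closed. As the
projection to $(G\times\Labar)^2$ is open and surjective, $\sim$ is closed. The quotient of
a compact space by an equivalence relation with closed graph is compact (\cite{bou},
I.10.4, Proposition 8).
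\end{pf}

\begin{thm}\label{contract}
There is a contraction of $\Xbar$ to the point $0\in\La$.
\end{thm}

\begin{pf}
Represent the points of $Y$ by pairs $(g,x)$ with $g\in GL_n(R)$ and $\max_ix_i=1$. For
$0\leq t\leq1$ put
\[ H([g,x],t)=[g,\,(1-t)x+t\one].\]
Suppose that two such pairs $(g,x)$ and $(h,y)$ are equivalent. Each column of
$\gamma=g\inv h\in GL_n(R)$ contains a unit, so (\ref{scale}) gives $\lambda=1$, i.e.\
$\gamma:y\to x$. Since $\gamma$ and $\gamma\inv$ have entries in $R$, we also have
$\gamma:\one\to\one$. The inequalities (\ref{ineq}) are linear, hence
\[ \gamma:\ (1-t)y+t\one\ \to\ (1-t)x+t\one. \]
So $H$ is well defined. It is continuous, since its composition with
$Y\times[0,1]\to\Xbar\times[0,1]$ is continuous, and a continuous surjection of compact
spaces is a quotient map. Finally, $H(\cdot,0)$ is the identity, and
$H([g,x],1)=[g,\one]=[1,\one]$.
\end{pf}

\begin{thm}\label{open}
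i) The inclusion of $(X,d)$ in $\Xbar$ is a homeomorphism onto an open dense subset.

ii) The action $G\times\Xbar\to\Xbar$ is continuous.
\end{thm}

\begin{pf}
i) Since $N$ preserves $\La$, we have $p\inv(X)=U_0^\wedge\times\La$, which is open and
dense in $Y$. So $X$ is open and dense in $\Xbar$, and it inherits the quotient topology of
$U_0^\wedge\times\La$. It remains to see that $p:U_0^\wedge\times\La\to(X,d)$ is a quotient
map. If $x$ is strictly positive, all matrices $\gamma$ close to $1$ satisfy
$\gamma:x\to x$. So for $h$ close to $g$ we have $[h,x]=[g,x]$, and thus
$d([h,y],[g,x])=d([y],[x])$ for all $[y]\in\La$. Hence our map is continuous. As
$U_0^\wedge$ fixes $0$, the preimage of a closed ball around $0$ is the product of
$U_0^\wedge$ with a closed ball in $\La$, which is compact. So the map is also closed,
hence a quotient map.

ii) The set of all $(g,(h,x),(h',y))\in G\times Y\times Y$ with $(gh,x)\sim(h',y)$ is
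closed by \ref{compact}. Its image in $G\times\Xbar\times\Xbar$ is the graph of the action.
This image is closed, because $p\times p$ is a continuous map of compact spaces and hence
proper. A map to a compact space with closed graph is continuous.
\end{pf}

Next we identify the boundary.

\begin{thm}\label{strata}
There is a partition $\Xbar=\bigcup_{0\neq W\subseteq V}X_W$ with $X_V=X$ and
$gX_W=X_{gW}$. For each $W$ there is a homeomorphism $X(PGL(W))\to X_W$ which is
equivariant for the stabilizer of $W$ in $G$.
\end{thm}

\begin{pf}
Let $V_I$ be the span of the $v_i$ with $i\in I$. If $\gamma:y\to\lambda x$, then
$\gamma_{ij}=0$ whenever $j\in I(y)$ and $i\notin I(x)$. Thus
$\gamma V_{I(y)}\subseteq V_{I(x)}$, and the same argument for $\gamma\inv$ gives equality.
By \ref{glue}, $[g,x]\mapsto gV_{I(x)}$ is therefore a well-defined $G$-equivariant map
from $\Xbar$ to the set of non-zero subspaces of $V$. Let $X_W$ be its fibre over $W$.

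First let $W=V_I$. Since $[g,x]=[gm\inv,mx]$ for permutation matrices $m$, the set $X_W$
consists of the points $[g,x]$ with $I(x)=I$ and $gW=W$. Assume that $x$ and $y$ vanish
outside $I$ and that $\gamma W=W$. Then those inequalities expressing
$\gamma:y\to\lambda x$ for which $(i,j)\notin I\times I$ have left hand side zero. The
others say that $\gamma|_W:y|_I\to\lambda x|_I$. Let $\Xbar(W)$ be the compactification
built from $W$ and its basis $(v_i)_{i\in I}$. Applying \ref{glue} to both $W$ and $V$, we
find that
\[ j_W:\Xbar(W)\longrightarrow\Xbar,\qquad[g|_W,\,x|_I]\longmapsto[g,x]
 \qquad(gW=W,\ I(x)\subseteq I)\]
is well defined and injective. It is equivariant for the stabilizer of $W$, and it maps
$X(PGL(W))$ onto $X_W$. It is continuous, since an integral matrix on $W$ can be extended
to $V$ by the identity on the remaining basis vectors. By \ref{compact} it is a topological
embedding, and \ref{open} i) for $W$ gives our claim.

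An arbitrary $W$ can be written as $gV_I$ with $I=\{1,\ldots,\dim W\}$. By transport of
structure $g$ induces a homeomorphism $g_*:X(PGL(V_I))\to X(PGL(W))$, and
$g\circ j_{V_I}\circ g_*\inv$ is the desired map. It does not depend on $g$, because
$j_{V_I}$ is equivariant.
\end{pf}

We end with the lattices which give the compactification its name. A lattice is a non-zero
finitely generated $R$-submodule of $V$. The vertices of $\Xbar$ are the $G$-translates of
the points $r_I(\sum\xi_i\eta_i)$ with integral $\xi_i$, i.e.\ the points $[g,x]$ with all
$x_i\in|K|$. For such $x$ put $L_x=\{\sum c_iv_i:|c_i|\leq x_i\mbox{ for all }i\}$.

\begin{prop}
The map $[g,x]\mapsto gL_x$ induces a $G$-equivariant bijection from the vertices of
$\Xbar$ to the homothety classes of lattices in $V$.
\end{prop}

\begin{pf}
Let $x,y\in Q$ have coordinates in $|K|$. The lattice $L_y$ is generated by vectors
$t_jv_j$ with $|t_j|=y_j$. So $\gamma L_y\subseteq L_x$ iff $|\gamma_{ij}|y_j\leq x_i$ for
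all $i,j$, and $\gamma L_y=L_x$ iff $\gamma:y\to x$. The number (\ref{scale}) lies in
$|K^\times|$, and $L_{|c|x}=cL_x$ for $c\in K^\times$. By \ref{glue} it follows that
$[g,x]=[h,y]$ iff $gL_x$ and $hL_y$ are homothetic. Hence our map is well defined and
injective, and it is clearly equivariant. Every lattice has an $R$-basis, which extends to
a basis of $V$. So it has the form $gL_x$ with $x\in\{0,1\}^n$, which proves surjectivity.
\end{pf}

\end{document}
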